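\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{Regularity of distributional solutions of the\\ fractional porous medium flow and of the\\ critical quasi-geostrophic equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u)$ in $\R^N$, with $N\ge2$ and $0<s<1$. Its known regularity theory applies to solutions that satisfy a family of energy inequalities. We prove that no such inequality has to be assumed. Every bounded nonnegative distributional solution of finite mass, and more generally every measure solution with a mild Morrey bound, obeys the universal $L^1$--$L^\infty$ estimate, is H\"older continuous, is smooth in space where it is positive, and satisfies the entropy balance with equality. The same proof shows that every bounded, square integrable distributional solution of the critical quasi-geostrophic equation is classical at positive times, whatever its size.

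De Giorgi's method is replaced by a maximum principle for the Gaussian averages of the solution, taken jointly in position and scale.
\end{abstract}

\noindent{\bf Keywords and phrases.} Porous medium equation, fractional Laplacian, distributional solutions, H\"older regularity, quasi-geostrophic equation.

\section{Introduction}

This paper concerns the regularity of nonnegative solutions of the porous medium equation with fractional pressure,
\begin{equation}\label{fpme}
u_t=\nabla\cdot(u\nabla p),\qquad p=(-\Delta)^{-s}u,\qquad 0<s<1,
\end{equation}
in $\R^N\times(0,T)$, $N\ge2$. The model is due to Caffarelli and V\'azquez \cite{CV11}, who constructed weak solutions. Other constructions are given in \cite{BIK,LMS}. Boundedness for all $s$, and H\"older continuity for $s\ne1/2$, were proved by Caffarelli, Soria and V\'azquez \cite{CSV}. The exponent $s=1/2$ was settled in \cite{CV16}. These results have since been extended to nonlinear pressure laws \cite{ITV} and to anisotropic kernels \cite{CGPS}.

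All these regularity proofs follow De Giorgi, so they apply to \emph{weak energy solutions}. Such solutions are assumed to have a fractional derivative in $L^2$ and to satisfy energy inequalities for their truncations. The assumption can be checked for particular approximation schemes. It cannot be bypassed by identifying a given solution with a constructed one, because no general uniqueness theorem is available for $N\ge2$; see \cite{FV}.

For the classical equation $u_t=\Delta u^m$ there is no such restriction: by a theorem of Dahlberg and Kenig \cite{DK}, every nonnegative distributional solution is H\"older continuous. That theory rests on comparison, which fails for \eqref{fpme}. Moreover, \eqref{fpme} is a transport equation with a rough velocity, and equations of this kind often have wild weak solutions. Our purpose is to show that \eqref{fpme} has no bounded ones.

\medskip
\noindent{\bf The main result.} Let $K(x)=c_{N,s}|x|^{2s-N}$ be the kernel of $(-\Delta)^{-s}$ and put $F=-\nabla K$. A \emph{weak solution} is a weakly continuous curve of nonnegative measures $u(t)$, with bounded mass and locally bounded energy $\iint K\,du\,du$, such that
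\begin{equation}\label{weak}
\frac{d}{dt}\int\phi\,du=\cB(u,\phi):=\frac12\iint\big(\nabla\phi(y)-\nabla\phi(z)\big)\cdot F(y-z)\,du(y)\,du(z)
\end{equation}
for every $\phi\in C_c^\infty(\R^N)$. This is the usual symmetrized formulation, as in \cite{Sch}. If $u$ is bounded and $\nabla p$ is locally integrable, then $\cB(u,\phi)=-\int u\nabla p\cdot\nabla\phi$, so the solutions of \cite{CV11,CSV,CV16} are included. Our only further hypothesis is that, for $t$ in compact subsets of $(0,T)$,
\begin{equation}\label{morrey}
u(t)\big(B_r(x)\big)\le C\,r^{N-\ve_0}\qquad\text{for all }x\in\R^N,\ 0<r\le1,
\end{equation}
with some finite $C$. This holds if $u$ is bounded, or if $u(t)$ is bounded in $L^q$ with $q\ge N/\ve_0$.

\begin{thm}\label{main}
Let $N\ge2$ and $0<s<1$. There are $\ve_0,\alpha\in(0,1)$ and $C_0$, depending only on $N$ and $s$, such that every weak solution of \eqref{fpme} of mass $\mathcal M$ that satisfies \eqref{morrey} has the following properties.
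\begin{enumerate}
\item[\rm(i)] It is a bounded function for $t>0$, and
\[
\|u(t)\|_\infty\le C_0\,t^{-N/(N+2-2s)}\,\mathcal M^{(2-2s)/(N+2-2s)}.
\]
\item[\rm(ii)] For every $t_*>0$, $u\in C^\alpha(\R^N\times[t_*,T))$, with a norm that depends only on $N$, $s$, $t_*$ and $\mathcal M$.
\item[\rm(iii)] In the open set $\{u>0\}$, $u$ is $C^\infty$ in $x$ and $C^1$ in $t$, and \eqref{fpme} holds pointwise.
\item[\rm(iv)] Let $\Phi\in C^{1,1}_{loc}([0,\infty))$ vanish near $0$, and put $H(u)=u\Phi'(u)-\Phi(u)$. For $0<t_1<t_2<T$,
\[
\int\Phi(u(t_2))\,dx+\int_{t_1}^{t_2}\langle H(u),u\rangle_{\dot H^{1-s}}\,dt=\int\Phi(u(t_1))\,dx .
\]
The identity also holds for $\Phi(u)=u\log u$, $H(u)=u$, if $u\log u$ is integrable at $t_1$ and at $t_2$.
\end{enumerate}
\end{thm}

Thus the energy relations that are hypotheses in \cite{CSV,CV16} become conclusions, and they are equalities: no entropy is lost at the free boundary. One argument covers all $s$, and $s=1/2$ plays no special role in it. Classical solutions were known for short times and smooth data \cite{ChJ}. We are not aware of a published proof of (iii) for weak solutions. Some restriction like \eqref{morrey} is needed, at least when $s>1/2$: in that range the theorem is false with $\ve_0=1$, as we show in Section \ref{s.last}.

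\medskip
\noindent{\bf The quasi-geostrophic equation.} In \cite{CV16} the case $s=1/2$ is compared with the critical equation
\begin{equation}\label{sqg}
\theta_t+\nabla\cdot(\theta\,{\bf v})+(-\Delta)^{1/2}\theta=0,\qquad {\bf v}=\nabla^\perp(-\Delta)^{-1/2}\theta,\qquad x\in\R^2 .
\end{equation}
Smooth solutions of \eqref{sqg} stay smooth \cite{KNV,KN,CVi}. Caffarelli and Vasseur \cite{CVas} proved regularity for weak solutions that satisfy the energy inequalities on level sets. In spaces of negative regularity, on the other hand, weak solutions are not even unique \cite{BSV}. Our method reaches the scale invariant class $L^\infty$.

\begin{thm}\label{main2}
Every distributional solution $\theta\in L^\infty(0,T;L^2\cap L^\infty(\R^2))$ of \eqref{sqg} is $C^\infty$ in $x$ and $C^1$ in $t$ for $t>0$.
\end{thm}

Weak--strong uniqueness arguments, such as those of Marchand \cite{Mar}, require small oscillation at small scales. Theorem \ref{main2} assumes no smallness and no continuity at any time. To our knowledge it is new.

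\medskip
\noindent{\bf Borrowed ideas.} The moving frames that remove the far field, and the division into a degenerate and a nondegenerate alternative, come from \cite{CSV,CV16}. Arguing at a first contact with a barrier that depends on the scale is in the spirit of \cite{KNV}, and pointwise barriers were used for drift--diffusion equations in \cite{Sil}. Those arguments are carried out for classical or viscosity solutions. The passage from H\"older continuity to smoothness uses Bony's decomposition, as in \cite{CWu}. The new ingredient is Lemma \ref{basic}, which lets a contact argument run on averages of a solution that has no regularity at all.

\medskip
\noindent{\bf Organization.} Section \ref{s.prel} contains the preliminaries and Section \ref{s.strat} the plan of the proof. The basic lemma is proved in Section \ref{s.basic}. It gives boundedness in Section \ref{s.bdd} and a local upper estimate in Section \ref{s.upper}. The two alternatives are the subject of Section \ref{s.alt}, and they are iterated in Section \ref{s.iter}. Smoothness and the entropy identities are proved in Section \ref{s.smooth}. We close with an example and some comments.

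\medskip
\noindent{\bf Notations.} We put
\[
\sigma=1-s,\qquad \lambda=N-2s,\qquad \kappa=s/N,\qquad a=\sigma/4,\qquad L=(-\Delta)^{\sigma}.
\]
Note that $\lambda+2=N+2\sigma$ and $\kappa<1/2$. The heat kernel is $G_\tau(x)=(4\pi\tau)^{-N/2}e^{-|x|^2/4\tau}$, and $G=G_1$. The kernel of $e^{-tL}$ is $P_t$. We write $\jb x=(1+|x|^2)^{1/2}$ and
\[
\|w\|_{(b)}=\int|w(x)|\,\jb x^{-N-b}\,dx .
\]
Measures are written as if they had densities. The bracket $\langle f,g\rangle_{\dot H^\sigma}$ is the double integral of $(f(x)-f(y))(g(x)-g(y))|x-y|^{-N-2\sigma}$, normalized so that it equals $\int fLg$ for smooth functions. Constants $c$, $C$ are \emph{universal} unless stated otherwise: they depend on $N$ and $s$, and in the case of \eqref{sqg} on $\|\theta\|_\infty$.

\section{Preliminaries. The quadratic term and moving frames}\label{s.prel}

We treat both equations in the form
\begin{equation}\label{gen}
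\frac{d}{dt}\int u\phi=\cB(u,\phi)-\nu\int uL\phi ,
\end{equation}
where $\cB$ is built from a kernel $F$ as in \eqref{weak}. There are two cases.
\begin{itemize}
\item[(P)] $\nu=0$, $F=-\nabla K$, and $u$ is as in Theorem \ref{main}, with $\ve_0\le s$.
\item[(G)] $\nu=1$, $N=2$, $s=1/2$, $F=\|\theta\|_\infty\nabla^\perp K$ and $u=\theta/\|\theta\|_\infty$.
\end{itemize}
Put $\bar\nu=1-\nu$. In both cases $F$ is odd, smooth away from the origin and homogeneous of degree $-\lambda-1$, and $\nabla\cdot(F*\phi)=\bar\nu L\phi$. In case (G) we take the weakly continuous representative in time.

By truncation, \eqref{gen} extends to smooth test functions with $|\nabla^j\phi|\le C\jb x^{-N-\sigma-j}$ for $j\le2$, and these may depend on $t$. The map $t\mapsto\cB(u(t),\phi)$ is continuous, because $u$ is weakly continuous and the contribution of $\{|y-z|<r\}$ tends to zero with $r$, locally uniformly in $t$. In case (P) we have $|\cB(u,\phi(\cdot/R))|\le CR^{-2}\iint K\,du\,du$. Hence the mass is conserved, and the measures $u(t)$ are tight on compact time intervals.

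\medskip
\noindent{\bf Removing the far field.} Fix a radial $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Put
\[
F_r=F\,\zeta(\cdot/r),\qquad F^r=F-F_r,\qquad b^r=F^r*u .
\]
The field $b^r$ is bounded, continuous in $t$ and Lipschitz in $x$. Define
\begin{gather*}
k_\phi(y,z)=\tfrac12\big(\nabla\phi(y)-\nabla\phi(z)\big)\cdot F_1(y-z)+\nabla\phi(y)\cdot\big(F^1(y-z)-F^1(-z)\big),\\
\cQ(w,\phi)=\iint k_\phi(y,z)\,w(y)\,w(z)\,dy\,dz .
\end{gather*}
Since $F^1$ is odd,
\begin{equation}\label{BQ}
\cB(u,\phi)=\cQ(u,\phi)+b^1(0)\cdot\int u\nabla\phi .
\end{equation}

\begin{lem}\label{kernel}
Let $\Gamma(y)=\jb y|\nabla\phi(y)|+\sup_{B_1(y)}|\nabla^2\phi|$. If $|w|\le A\jb z^{a'}$ with $0\le a'\le a$, then
\[
\int|k_\phi(y,z)|\,|w(z)|\,dz\le C_A\,\Gamma(y)\,\min\Big\{\jb y^{a'},\ \jb y^{N+2}\|w\|_{(2\sigma)}^{2\kappa}\Big\}.
\]
\end{lem}

\begin{proof}
We have $|\nabla F^1(z)|\le C\jb z^{-N-2\sigma}$, and therefore
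\[
|k_\phi(y,z)|\le C\,\Gamma(y)\Big(|y-z|^{-\lambda}{\bf 1}_{\{|y-z|\le1\}}+\int_0^1\jb{ty-z}^{-N-2\sigma}dt\Big).
\]
This gives the first bound. For the second put $n=\|w\|_{(2\sigma)}\le C_A$. The last term in the parenthesis contributes at most $C\jb y^{N+2\sigma}n$. Split the first term at the radius $\rho=\min\{1,n^{1/N}\}$. It contributes at most $C_A\jb y^{a}\rho^{2s}+C\jb y^{N+2\sigma}\rho^{-\lambda}n\le C_A\jb y^{N+2}n^{2\kappa}$.
\end{proof}

In particular $k_\phi$ is integrable for our test functions. Since $F^1$ decays faster than $|y|^{1-N}$, we have $\int(F^1(z-y)-F^1(-y))\,dy=0$. Together with $\int\nabla\phi=0$, this gives
\[
\int\big(k_\phi(y,z)+k_\phi(z,y)\big)\,dy=\text{P.V.}\int\nabla\phi(y)\cdot F(y-z)\,dy=-\bar\nu L\phi(z).
\]
As $\int L\phi=0$, it follows that for every constant $m$
\begin{equation}\label{shift}
\cQ(m+w,\phi)=\cQ(w,\phi)-\bar\nu\,m\int wL\phi .
\end{equation}

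\medskip
\noindent{\bf Gaussian averages.} The function
\[
U(t,x,\tau)=(u(t)*G_\tau)(x)
\]
is $C^1$ in $t$ and smooth in $x$ and $\tau>0$. Take $\phi=G_\tau(\cdot-x)$ in \eqref{gen}, rescale, and use \eqref{BQ} and \eqref{shift}. For any constant $m$ we obtain
\begin{equation}\label{Ueq}
\begin{gathered}
U_t+b^{\sqrt\tau}\cdot\nabla U+(\nu+\bar\nu m)\,LU=\tau^{-\sigma}\cQ(w,G),\\
w(y)=u(t,x+\sqrt\tau\,y)-m .
\end{gathered}
\end{equation}
Here $\tau^\sigma LU=\int wLG$. Bochner's subordination formula reads
\begin{equation}\label{boch}
LU(x,\tau)=c_\sigma\int_0^\infty\big(U(x,\tau)-U(x,\tau+h)\big)\frac{dh}{h^{1+\sigma}} .
\end{equation}

\medskip
\noindent{\bf Centred solutions.} Suppose now that $u$ is bounded, and fix a point $(t_0,x_0)$. Take a radius $r$ and a level $m$ with $d=\nu+\bar\nu m>0$. Let $\dot y=b^r(t,y)$ with $y(t_0)=x_0$. The \emph{centred solution} with parameters $(r,m)$ is
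\[
v(t,x)=\frac{u\big(t'',\,y(t'')+rx\big)-m}{d},\qquad t''=t_0+\frac{r^{2\sigma}t}{d},\quad -1\le t\le0 .
\]
By \eqref{BQ} and \eqref{shift} it satisfies
\begin{equation}\label{veq}
\frac{d}{dt}\int v\phi+\int vL\phi=\cQ(v,\phi).
\end{equation}
Its averages $V=v*G_\tau$ satisfy the analogue of \eqref{Ueq}: for any constant $\mu$,
\begin{equation}\label{Veq}
\begin{gathered}
V_t+{\bf b}_{\sqrt\tau}\cdot\nabla V+(1+\bar\nu\mu)\,LV=\tau^{-\sigma}\cQ(w,G),\\
w(y)=v(t,x+\sqrt\tau\,y)-\mu ,
\end{gathered}
\end{equation}
where ${\bf b}_\rho(t,x)=\int(F^\rho(x-z)-F^1(-z))\,v(t,z)\,dz$. If $|v|\le3\jb x^a$, then
\begin{equation}\label{drift}
|{\bf b}_\rho(t,x)|\le C+C\int_{\rho/2}^1R^{-2\sigma}dR\le C\rho^{-\sigma}\qquad\text{for }|x|\le3,\ \rho\le1 .
\end{equation}

For $|\mu|\le1/2$, the centred solution with parameters $(\varrho r,m+d\mu)$ is
\begin{equation}\label{resc}
v^{\varrho,\mu}(t,x)=\frac{v(t',\xi(t')+\varrho x)-\mu}{1+\bar\nu\mu},\qquad t'=\frac{\varrho^{2\sigma}t}{1+\bar\nu\mu},
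\end{equation}
where $\dot\xi={\bf b}_\varrho(t,\xi)$ and $\xi(0)=0$. If $|v|\le3\jb x^a$ and $\varrho$ is smaller than a universal constant, then \eqref{drift} gives
\begin{equation}\label{frame}
|t'|\le2\varrho^{2\sigma}\le\tfrac12,\qquad |\xi(t')|\le C\varrho^\sigma\le\tfrac12\qquad\text{for }-1\le t\le0 .
\end{equation}

\section{Strategy of the proof}\label{s.strat}

For a solution that is merely bounded, the two terms $LU$ and $\tau^{-\sigma}\cQ$ in \eqref{Ueq} have the same size $\tau^{-\sigma}$ at every scale. This is why the energy inequalities cannot be derived by mollification.

We compare $U$ with a barrier that decreases slowly in $\tau$, with a small logarithmic slope $\gamma$. At a contact point, \eqref{boch} shows that $\tau^\sigma LU$ is at least of order $\gamma$. The barrier at finer scales says that a mollification of $w$ is almost nonpositive. Its Gaussian mean is almost zero, so it is small in $L^1$, roughly of order $\gamma$. It need not be small in $L^\infty$, since the solution may have deep holes. But $F$ is odd, so the kernel $k_G$ has an integrable singularity, and $\cQ(w,G)$ is superlinear in the $L^1$ norm. For small $\gamma$ the diffusion therefore wins, however large the solution is.

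A barrier that is constant in space gives the $L^\infty$ bound. A localized barrier turns upper bounds on averages into pointwise upper bounds. This leads to an alternative in each cylinder. Either the supremum drops by a fixed amount, or the solution is close to a nondegenerate constant. In the second case it is approximated by the fractional heat equation at all smaller scales.

\section{The basic lemma}\label{s.basic}

Fix $B=4+4(\lambda+1)/s$.

\begin{lem}\label{basic}
For every $A\ge1$ there is $\gamma_0>0$ with the following property. Let $0<\gamma\le\gamma_0$ and $\epsilon=\gamma^B$. Let $w$ be a signed measure such that, for all $y\in\R^N$ and $r\le1$,
\begin{enumerate}
\item[\rm(a)] $|w|(B_r(y))\le Ar^{N-s}\jb y^a$ and $|w*G_\epsilon(y)|\le A\jb y^a$;
\item[\rm(b)] $w*G_\epsilon(y)\le A\gamma^{1-\kappa/2}\jb y^a$ and $\int wG=0$;
\item[\rm(c)] $D:=\int wLG\ge\gamma/A$.
\end{enumerate}
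Then $|\cQ(w,G)|\le D/4$.
\end{lem}

\begin{proof}
In this proof the constants depend on $A$. Put $\bar w=w*G_\epsilon$ and $\delta=\gamma^{1-\kappa/2}$.

\smallskip
\noindent$\bullet$ {\sl Replacing $w$ by $\bar w$.} Let $\rho=\gamma^{2/s}$ and write $k_G=k'+k''$, where
\[
k'(y,z)=\tfrac12\big(\nabla G(y)-\nabla G(z)\big)\cdot F_\rho(y-z).
\]
By (a) and a dyadic decomposition,
\[
\int_{B_\rho(y)}|y-z|^{-\lambda}|w(z)|\,dz\le C\rho^s\jb y^a,
\]
and the same holds for $\bar w$. So $k'$ contributes $O(\rho^s)=O(\gamma^2)$ to both $\cQ(w,G)$ and $\cQ(\bar w,G)$. The remaining kernel is smooth, and the fast decay of $G$ gives
\[
|\nabla_{y,z}k''|\le C\rho^{-\lambda-1}\jb y^{-N-2\sigma}\jb z^{-N-2\sigma}.
\]
Mollifying $k''$ with $G_\epsilon$ in both variables therefore changes $\iint k''w\,w$ by at most $C\sqrt\epsilon\,\rho^{-\lambda-1}=C\gamma^2$. We argue in the same way with $G$ and $LG$, whose gradients are $O(\jb y^{-N-2\sigma})$. The result is
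\begin{equation}\label{moll}
|\cQ(w,G)-\cQ(\bar w,G)|+\Big|\int\bar wG\Big|+\Big|\int\bar wLG-D\Big|\le C\gamma^2 .
\end{equation}

\noindent$\bullet$ {\sl Smallness in $L^1$.} We have $|\bar w|=-\bar w+2\bar w_+$, and $\bar w_+\le A\delta\jb y^a$ by (b). Hence
\begin{equation}\label{L1}
\int|\bar w|\,G\le C\delta .
\end{equation}
The function $-LG$ behaves like a positive multiple of $|y|^{-N-2\sigma}$ at infinity, so
\[
c\jb y^{-N-2\sigma}-CG(y)\le-LG(y)\le C\jb y^{-N-2\sigma}.
\]
Multiplying by $|\bar w|$ and integrating, we get
\begin{equation}\label{tail}
c\,\|\bar w\|_{(2\sigma)}\le\int\bar wLG-2\int\bar w_+LG+C\delta\le D+C\delta .
\end{equation}

\noindent$\bullet$ {\sl Conclusion.} For $\phi=G$, the function $\Gamma$ of Lemma \ref{kernel} satisfies $\Gamma(y)\jb y^{N+2}\le CG(y)^{1-\kappa/3}$. By H\"older's inequality and \eqref{L1},
\[
\int|\bar w|\,G^{1-\kappa/3}\le\Big(\int|\bar w|\,G\Big)^{1-\kappa/2}\Big(\int|\bar w|\,G^{1/3}\Big)^{\kappa/2}\le C\delta^{1-\kappa/2}.
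\]
Lemma \ref{kernel} and \eqref{tail} now give, since $2\kappa<1$,
\[
|\cQ(\bar w,G)|\le C\delta^{1-\kappa/2}(D+\delta)^{2\kappa}\le C\delta^{3\kappa/2}(D+\delta).
\]
By (c), $\delta\le A\gamma^{-\kappa/2}D$. So the right-hand side is at most $C\gamma^{\kappa-3\kappa^2/4}D\le C\gamma^{\kappa/2}D$. Finally, the error in \eqref{moll} is at most $C\gamma D$. The lemma follows for $\gamma$ small.
\end{proof}

\section{Boundedness}\label{s.bdd}

We prove Theorem \ref{main}(i). Replacing $u$ by $u(t/\mathcal M,x)/\mathcal M$, we may assume that $\mathcal M=1$. We may also assume that \eqref{morrey} holds on a compact interval $[0,T']$: start at a positive time and let that time tend to zero at the end. We take $\ve_0=\beta$, where
\[
0<\beta\le\min\{s/2,\ \sigma,\ \kappa/(4B)\}
\]
is a small universal number to be fixed below. Then $U\le C_u(1+\tau^{-\beta/2})$, with a constant that depends on $u$.

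Let $M(t)=A_0t^{-N/(N+2\sigma)}$ and $\tau_1(t)=M(t)^{-2/N}$. For $\ve>0$ consider the barrier
\[
\Theta(t,\tau)=M\big(2-(\tau/\tau_1)^\beta\big)+\ve\tau^{-\beta},\qquad 0<\tau\le\tau_1(t).
\]
We claim that $U<\Theta$ if $A_0$ is a large universal constant. Letting $\ve\to0$ and then $\tau\to0$ gives $u\le2M(t)$, which is (i).

We have $\Theta\ge M+\ve\tau^{-\beta}$. So $U<\Theta$ when $t$ or $\tau$ is small, and, by tightness, when $|x|$ is large. For $\tau\ge\tau_1/2$ we have $U\le(2\pi\tau_1)^{-N/2}<M$. If the claim fails, there is therefore a first time $t>0$ at which $U(t,x,\tau)=\Theta(t,\tau)=:m$ for some $x$ and some $\tau<\tau_1/2$. At that point
\begin{equation}\label{contact}
\nabla U=0,\qquad U_t\ge\Theta_t\ge2M'\ge-2M/t .
\end{equation}

Put
\[
w(y)=\frac{u(t,x+\sqrt\tau\,y)}{m}-1,\qquad \gamma=\beta\,\frac{M(\tau/\tau_1)^\beta+\ve\tau^{-\beta}}{m}\le\beta .
\]
We check the hypotheses of Lemma \ref{basic}, with a constant $A$ that does not depend on $\beta$. For $0<h\le1$, the inequality $U(t,\cdot,h\tau)\le\Theta(t,h\tau)$ gives
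\begin{equation}\label{fine}
-1\le w*G_h\le\frac\gamma\beta\,(h^{-\beta}-1).
\end{equation}
Taking $h=r^2$, we get $|w|(B_r(y))\le Cr^{N-2\beta}\le Cr^{N-s}$. Taking $h=\epsilon=\gamma^B$, we get
\[
w*G_\epsilon\le B\gamma\log(1/\gamma)\,\gamma^{-B\beta}\le C\gamma^{1-\kappa/2}.
\]
Also $\int wG=0$. This proves (a) and (b).

For $0<h\le\tau$ we have $\Theta(t,\tau)-\Theta(t,\tau+h)\ge c\gamma m\,h/\tau$. For $h\ge\tau$ we have $U(t,x,\tau+h)\le\sup U(t,\cdot,2\tau)\le\Theta(t,2\tau)$. Hence \eqref{boch} gives
\[
D=\tau^\sigma LU/m\ge c\gamma ,
\]
which is (c). We now fix $\beta\le\gamma_0(A)$, so that Lemma \ref{basic} applies.

Since $m\ge M$ and $\beta\le\sigma$, equation \eqref{Ueq} yields
\[
U_t=m^2\tau^{-\sigma}\big(\cQ(w,G)-D\big)\le-c\gamma m^2\tau^{-\sigma}\le-c\beta M^2\tau_1^{-\sigma}=-c\beta A_0^{1+2\sigma/N}\,\frac Mt .
\]
This contradicts \eqref{contact} when $A_0$ is large. \qed

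\medskip
From now on $u$ is bounded, and we treat the cases (P) and (G) together.

\section{From averages to pointwise bounds}\label{s.upper}

The next lemma takes the place of De Giorgi's first lemma. The scale $\tau_1$ in it does not depend on the amplitude $\omega$.

\begin{lem}\label{upper}
Let $\Lambda\ge1$ and $0<\eta<1$. There are $\omega_1=\omega_1(\Lambda)>0$ and $\bar\tau=\bar\tau(\Lambda,\eta)>0$ such that the following holds for $0<\omega\le\omega_1$ and $0<\tau_1\le\bar\tau$. Let $v$ be a centred solution with $-3\le v\le\omega\jb x^a$. Let $\vp$ be smooth on $[-\frac34,0]\times\R^N$, with $|\vp|+|\vp_t|+|\nabla\vp|+|\nabla^2\vp|\le\Lambda$. If
\[
V(t,x,\tau)\le\omega\,\vp(t,x)\qquad\text{for }-\tfrac34\le t\le0,\quad |x|\le3,\quad \tfrac12\tau_1\le\tau\le\tau_1,
\]
then $v\le\omega(\vp+\eta)$ in $[-\frac12,0]\times B_2$.
\end{lem}

\begin{proof}
Choose a smooth $\Psi\ge0$ that vanishes in $[-\frac12,0]\times B_2$ and equals $C_\Lambda\jb x^a$ when $t=-\frac34$ or $|x|\ge3$. Put $f=\vp+\Psi$. We take $C_\Lambda$ so large that $V\le\omega f$ for $\tau\le1$ when $t=-\frac34$ or $|x|\ge3$. After enlarging $C_\Lambda$,
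\begin{equation}\label{fbounds}
|f_t|+|\nabla f|+|\nabla^2f|\le C_\Lambda,\qquad |f(t,x)-f(t,x')|\le C_\Lambda|x-x'|^a .
\end{equation}
For $0<\ve\le\omega$ and $0<\tau\le\tau_1$ define
\[
\Theta(t,x,\tau)=\omega f(t,x)+\omega\eta\big(1-(\tau/\tau_1)^{a/2}\big)+\ve\log(\tau_1/\tau).
\]
It suffices to prove that $V\le\Theta$, and then to let $\ve\to0$ and $\tau\to0$.

The inequality holds when $t=-\frac34$, when $|x|\ge3$, and when $\tau\ge\tau_1/2$. It also holds for very small $\tau$, because $v$ is bounded. If it fails somewhere, then $V-\Theta$ has a positive maximum at a point $(t,x,\tau)$ with $t>-\frac34$, $|x|<3$ and $\tau<\tau_1/2$. Let $\mu=V(t,x,\tau)$. Then $|\mu|\le C_\Lambda\omega\le\frac12$ if $\omega_1$ is small. At this time $t$,
\begin{equation}\label{max}
V(x',\tau')-\mu\le\Theta(x',\tau')-\Theta(x,\tau)\qquad\text{for all }x'\in\R^N,\ \tau'\le\tau_1 .
\end{equation}
Put
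\[
w(y)=v(t,x+\sqrt\tau\,y)-\mu,\qquad \gamma=\omega\eta\,(\tau/\tau_1)^{a/2}+\ve\le2\omega_1 .
\]
The errors caused by $f$ will all be bounded by
\begin{equation}\label{errors}
C_\Lambda\,\omega\,\tau^{a/2}\le\frac{C_\Lambda\bar\tau^{a/2}}{\eta}\,\gamma ,
\end{equation}
which is as small a multiple of $\gamma$ as we wish once $\bar\tau$ is small.

We check the hypotheses of Lemma \ref{basic} with a universal $A$. Since $|w|\le C\jb y^a$, (a) holds. By \eqref{fbounds}, \eqref{max} and \eqref{errors},
\[
w*G_\epsilon(y)\le C_\Lambda\omega\tau^{a/2}|y|^a+\gamma\big(1+\log(1/\epsilon)\big)\le C\gamma^{1-\kappa/2}\jb y^a .
\]
Also $\int wG=0$, so (b) holds. For $0<h\le\tau$, \eqref{max} gives
\[
\mu-V(x,\tau+h)\ge c\gamma\,h/\tau .
\]
For $h>\tau$ we convolve \eqref{max}, taken at $\tau'=\tau$, with $G_h$. This gives
\[
\mu-V(x,\tau+h)\ge-\omega\,(G_h*f-f)(x)\ge-C_\Lambda\omega\min\{h,h^{a/2}\}.
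\]
By \eqref{boch} and \eqref{errors}, $D=\tau^\sigma LV\ge c\gamma-C_\Lambda\omega\tau^\sigma\ge c\gamma/2$. This is (c).

We require $2\omega_1\le\gamma_0(A)$. Since $1+\bar\nu\mu\ge\frac12$, Lemma \ref{basic} and \eqref{Veq} give
\[
\tau^\sigma\big(V_t+{\bf b}_{\sqrt\tau}\cdot\nabla V\big)\le-D/4\le-c\gamma/8 .
\]
On the other hand, $V_t\ge\omega f_t$ and $\nabla V=\omega\nabla f$ at the maximum point. By \eqref{drift}, the left-hand side is at least $-C_\Lambda\omega\tau^{\sigma/2}\ge-C_\Lambda\omega\tau^{a/2}$. In view of \eqref{errors}, this is a contradiction for $\bar\tau$ small.
\end{proof}

\section{The two alternatives}\label{s.alt}

Throughout this section $v$ is a centred solution with $v\ge-3$. We say that $v$ is \emph{$\omega$-flat} if, for all $t\in[-1,0]$,
\[
v(t,x)\le\omega\jb x^a\qquad\text{and}\qquad\|v(t)\|_{(\sigma)}\le\omega .
\]
The negative part is only required to be small in an integral sense.

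\begin{lem}[Flatness improves]\label{flat}
There are universal $\varrho\in(0,\frac13)$ and $\omega_0>0$ with the following property. If $v$ is $\omega$-flat with $\omega\le\omega_0$, then $v^{\varrho,\mu}$ is $\frac\omega2$-flat for some $\mu$ with $|\mu|\le C\omega$.
\end{lem}

\begin{proof}
Let $g(t)=\omega^{-1}P_{t+1}*v(-1)$. For $\frac14\le t\le1$ and $\tau\le1$, every derivative of $P_t$ and of $P_t*G_\tau$ is $O(\jb x^{-N-2\sigma})$. Hence the derivatives of $g$ and of $g*G_\tau$ have universal bounds in $[-\frac34,0]\times B_4$. In particular $|g*G_\tau-g|\le C\tau$ there.

\smallskip
\noindent$\bullet$ {\sl Weak approximation.} Let $\phi$ be a Schwartz function and $-\frac34\le t_1\le0$. We test \eqref{veq} on $[-1,t_1]$ with $\psi(t)=P_{t_1-t}*\phi$. This function satisfies $|\nabla^j\psi|\le C_\phi\jb y^{-N-2\sigma-j}$ for $j\le2$. Take the geometric mean of the two bounds in Lemma \ref{kernel}, with weight $\sigma/(2N+4)$ on the second. With $\kappa'=\kappa\sigma/(N+2)$ we get
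\[
\int|k_\psi(y,z)|\,|v(z)|\,dz\le C_\phi\,\omega^{\kappa'}\jb y^{-N-\sigma}.
\]
Thus $|\cQ(v,\psi)|\le C_\phi\omega^{1+\kappa'}$, and
\begin{equation}\label{duh}
\Big|\int\big(v(t_1)-\omega g(t_1)\big)\phi\Big|\le C_\phi\,\omega^{1+\kappa'} .
\end{equation}
The constant $C_\phi$ is uniform on bounded subsets of the Schwartz class.

\smallskip
\noindent$\bullet$ {\sl Strong approximation.} Given $\eta\in(0,1)$, let $\vp=\chi\,(g+\eta)$, where $\chi\in C_c^\infty(B_4)$ is a fixed cutoff equal to $1$ on $B_3$. The corresponding $\Lambda$ is universal. Fix $\tau_1\le\bar\tau(\Lambda,\eta)$ with $C\tau_1\le\eta/2$. If $\omega_0$ is small, depending on $\eta$, then \eqref{duh} with $\phi=G_\tau(\cdot-x)$ verifies the hypothesis of Lemma \ref{upper}. Hence
\begin{equation}\label{above}
v\le\omega(g+2\eta)\qquad\text{in }[-\tfrac12,0]\times B_2 .
\end{equation}
Now integrate the nonnegative function $\omega(g+2\eta)-v$ against a cutoff supported in $B_2$, and use \eqref{duh} again. This gives
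\begin{equation}\label{inL1}
\int_{B_1}|v(t)-\omega g(t)|\le C\eta\,\omega\qquad\text{for }-\tfrac12\le t\le0 .
\end{equation}

\noindent$\bullet$ {\sl Rescaling.} Take $\mu=\omega g(0,0)$, and write $z=\xi(t')+\varrho x$ in \eqref{resc}. If $|\varrho x|\le\frac12$, then \eqref{frame} gives $|z|\le1$ and
\[
|g(t',z)-g(0,0)|\le C(\varrho^\sigma+\varrho|x|)\le C\varrho^a\jb x^a .
\]
In this region we use \eqref{above} and \eqref{inL1}. If $|\varrho x|\ge\frac12$, then $\jb z\le C\varrho\jb x$, and we use the flatness of $v$ together with $|\mu|\le C\omega$. Altogether,
\[
v^{\varrho,\mu}\le C\omega(\varrho^a+\eta)\jb x^a,\qquad
\|v^{\varrho,\mu}(t)\|_{(\sigma)}\le C\omega\big(\varrho^a+\eta\varrho^{-N}+\varrho^\sigma\big).
\]
Here $C$ does not depend on $\varrho$ or $\eta$. We choose first $\varrho$ small, then $\eta=\varrho^{N+1}$, and then $\omega_0$.
\end{proof}

We fix $\varrho$ and $\omega_0$. Decreasing $\omega_0$, we may assume that the number $\mu$ of Lemma \ref{flat} always satisfies $|\mu|\le\frac14\,\omega/\sqrt{\omega_0}$ and that $\omega_0\le1/16$.

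\begin{lem}[Either the supremum drops or the solution is flat]\label{drop}
There are universal $\alpha_0\in(0,a)$ and $\mu_0\in(-\frac12,0)$ with the following property. Suppose that
\begin{equation}\label{state}
v(t,x)\le\jb x^{\alpha_0}-1\qquad\text{in }[-1,0]\times\R^N .
\end{equation}
Then either $v$ is $\omega_0$-flat, or $v\le\mu_0$ in $[-\frac12,0]\times B_2$ and $v^{\varrho,\mu_0}$ again satisfies \eqref{state}.
\end{lem}

\begin{proof}
Let $\omega\le\min\{\omega_0,\omega_1(1)\}$ be a small number to be chosen, and put $\alpha_0=a\omega$. By concavity, $\jb x^{\alpha_0}-1\le\omega\jb x^a$. Let $\tau_1=\bar\tau(1,\frac12)$, which is universal.

\smallskip
\noindent$\bullet$ Suppose first that $V\le-\omega$ in $[-\frac34,0]\times\overline{B}_3\times[\frac12\tau_1,\tau_1]$. Lemma \ref{upper} with $\vp=-1$ gives $v\le-\omega/2$ in $[-\frac12,0]\times B_2$. Put
\[
\mu_0=\max\{-\omega/2,\ (3\varrho)^{\alpha_0}-1\}<0 ,
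\]
and let $z=\xi(t')+\varrho x$ as before. If $|\varrho x|\le1$, then $|z|<2$ and $v(t',z)\le\mu_0$. If $|\varrho x|\ge1$, then $\jb z\le3\varrho\jb x$. In both cases $v(t',z)\le(1+\mu_0)\jb x^{\alpha_0}-1$, that is,
\[
v(t',z)-\mu_0\le(1+\mu_0)\big(\jb x^{\alpha_0}-1\big).
\]
Since $1+\bar\nu\mu_0\ge1+\mu_0$, the function $v^{\varrho,\mu_0}$ satisfies \eqref{state}.

\smallskip
\noindent$\bullet$ Otherwise $V(t_1,x_1,\tau)>-\omega$ at some point of that set. Let $\varpi=\jb x^{-N-\sigma}$ and
\[
e=\jb x^{\alpha_0}-1-v\ge0,\qquad I(t)=\int e(t)\,\varpi .
\]
We have $\int e(t_1)\,G_\tau(\cdot-x_1)\le C\omega$ and $e\le4\jb x^a$. Therefore $I(t_1)\le C_R\,\omega+CR^{a-\sigma}$ for every $R\ge1$. So $I(t_1)\to0$ as $\omega\to0$, uniformly in $v$.

We now test \eqref{veq} with $\varpi$. We have $|L\varpi|\le C\varpi$ and $|v|\le3\jb x^{\alpha_0}$. The first bound of Lemma \ref{kernel} gives
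\[
|I'(t)|\le C\int|v|\jb x^{\alpha_0}\varpi .
\]
Moreover,
\[
|v|\jb x^{\alpha_0}\le e+4\big(\jb x^{2\alpha_0}-1\big)\le e+4\omega\jb x^{2a},
\]
and $2a<\sigma$. Hence $|I'|\le C(I+\omega)$. Gronwall's lemma, forward and backward from $t_1$, shows that
\[
\|v(t)\|_{(\sigma)}\le I(t)+C\omega\le C\big(I(t_1)+\omega\big)\qquad\text{for }-1\le t\le0 .
\]
If $\omega$ is small enough, this is at most $\omega_0$, and $v$ is $\omega_0$-flat.
\end{proof}

\section{Iteration. H\"older continuity}\label{s.iter}

Fix $t_*>0$ and a point $(t_0,x_0)$ with $t_0\ge t_*$. In case (P), let $m_0$ be the bound for $u$ on $\{t\ge t_*/2\}$ given by Section \ref{s.bdd}. In case (G), let $m_0=1$. Define $r_0$ by $r_0^{2\sigma}=(\nu+\bar\nu m_0)\,t_*/2$. The centred solution $v_0$ with parameters $(r_0,m_0)$ is nonpositive, so it satisfies \eqref{state}.

We apply Lemma \ref{drop} repeatedly until flatness occurs. From then on, if this happens, we apply Lemma \ref{flat} repeatedly. This produces centred solutions $v_j$ with parameters $(r_j,m_j)$, where $r_j=\varrho^jr_0$. Let $J\in[0,\infty]$ be the first flat index. For $j\ge J$, the function $v_j$ is $2^{J-j}\omega_0$-flat, and the shifts $\mu$ made in these steps satisfy $\sum|\mu|\le\frac18$.

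The standing assumption $v_j\ge-3$ holds at every step. In case (P), $v_j=u/m_j-1\ge-1$. In case (G), $v_j=u-m_j$ with $|u|\le1$ and $m_j\le2$.

At time $t_0$ all the frames are centred at $x_0$. We estimate
\[
o_j=\frac1{|B_{r_j}|}\int_{B_{r_j}(x_0)}|u(t_0,x)-m_j|\,dx .
\]

\noindent$\bullet$ {\sl Case} (P). For $j\le J$ we have $m_j=(1+\mu_0)^jm_0$, and \eqref{state} gives $o_j\le m_j$. For $j\ge J$, flatness gives $o_j\le Cm_J2^{J-j}$. Since $1+\mu_0\ge\frac12$, we have $o_j\le Cm_0(1+\mu_0)^j$ for all $j$.

\smallskip
\noindent$\bullet$ {\sl Case} (G). For $j\le J$ we have $m_j=1+j\mu_0$. If $1\le j\le J$, Lemma \ref{drop} shows that $u\le m_j$ on a set of positive measure, so $m_j\ge-1$. Hence $J\le2/|\mu_0|$, and $o_j\le C2^{-j}$ for all $j$.

\smallskip
These estimates are uniform in $(t_0,x_0)$. By Campanato's criterion, $u(t)$ is bounded in $C^{\alpha'}(\R^N)$ for $t\ge t_*$, with a universal $\alpha'\in(0,1)$.

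It remains to treat the time variable. By \eqref{Ueq} with $m=0$ we have $|U_t|\le C/\tau$ for $\tau\le1$. The constant now depends on the supremum of $u$ and on its mass, or on its $L^2$ norm in case (G). Therefore
\[
|u(t,x)-u(t',x)|\le C\big(\tau^{\alpha'/2}+|t-t'|/\tau\big).
\]
Optimizing in $\tau$ gives H\"older continuity in $(x,t)$ with exponent $\alpha=\alpha'/(2+\alpha')$. This proves Theorem \ref{main}(ii), and the same statement for \eqref{sqg}. \qed

\section{Smoothness and the entropy identities}\label{s.smooth}

Let $\Omega$ be the open set of points with $t>0$ and $\nu+\bar\nu u>0$. It is $\{u>0\}$ in case (P) and the whole strip in case (G). We use the H\"older--Zygmund spaces $C_*^\ell$, the dyadic blocks $\Delta_j$ and the partial sums $S_j$; see \cite{BCD}. Put $\alpha_1=\min\{\alpha,\sigma\}$. In this section the constants may depend on $u$, on $\ell$ and on the cylinder considered.

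\begin{lem}\label{boot}
Let $\ell\ge\alpha_1$. If $u$ is locally in $L^\infty_tC^\ell_{*}$ in $\Omega$, then it is locally in $L^\infty_tC_*^{\ell+\alpha_1}$ in $\Omega$.
\end{lem}

\begin{proof}
Take a cylinder $I\times B_{4R}$ compactly contained in $\Omega$. Let $w=\chi u$, where $\chi\in C_c^\infty(B_{4R})$ equals $1$ on $B_{3R}$. Then $w$ is bounded in $C_*^\ell(\R^N)$ for $t\in I$.

\smallskip
\noindent$\bullet$ {\sl The localized equation.} Let $\tilde\chi\in C_c^\infty(B_{5R/2})$ equal $1$ on $B_{2R}$, and put
\[
{\bf e}=\tilde\chi\,F*(u-w),\qquad f=-\nu\tilde\chi\,L(u-w).
\]
These functions are smooth in $x$, uniformly in $t$. Let $\mathcal N(w)$ be the distribution $\phi\mapsto\cB(w,\phi)$. Then
\[
w_t+\nu Lw=\mathcal N(w)-\nabla\cdot(w{\bf e})+f+Z ,
\]
where $Z$ vanishes in $B_{2R}$ and $|\langle Z,\phi\rangle|\le C\|\phi\|_{W^{2,1}}$. Consequently $|\Delta_jZ|\le C2^{2j}$ everywhere, and $|\Delta_jZ|\le C_k2^{-kj}$ in $B_{3R/2}$ for every $k$.

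\smallskip
\noindent$\bullet$ {\sl Paralinearization.} Put
\[
w_j=\Delta_jw,\qquad {\bf b}_j=F*S_jw+{\bf e},\qquad E_j=2^{j(2\sigma-\ell-\alpha_1)} .
\]
Since $w$ is bounded in $C^{\alpha_1}$ and has compact support,
\begin{equation}\label{low}
|\nabla S_jw|\le C2^{j(1-\alpha_1)},\qquad |\nabla{\bf b}_j|\le C2^{j(2\sigma-\alpha_1)},\qquad |{\bf b}_j|\le C2^{j\sigma}.
\end{equation}
We apply Bony's decomposition to $\Delta_j\mathcal N(w)$. By the usual commutator estimate and \eqref{low}, the two paraproducts give
\[
-(F*S_jw)\cdot\nabla w_j-\bar\nu(S_jw)\,Lw_j+O(E_j).
\]
The remainder consists of pairs of blocks with comparable frequencies $2^k\ge c2^j$. On such a pair, $F$ may be replaced by its restriction to a dyadic annulus in frequency. This is an odd kernel whose first absolute moment is $O(2^{-2sk})$. By the symmetric form \eqref{weak}, the pair contributes $O(2^{2j}2^{-2sk}2^{-k(\ell+\alpha_1)})$. The sum over $k$ is $O(E_j)$. Finally, $\Delta_j\nabla\cdot(w{\bf e})={\bf e}\cdot\nabla w_j+O(2^{-j\ell})$. We conclude that
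\begin{equation}\label{block}
\partial_tw_j+{\bf b}_j\cdot\nabla w_j+(\nu+\bar\nu S_jw)\,Lw_j=O(E_j)+\Delta_jZ .
\end{equation}

\noindent$\bullet$ {\sl Freezing the coefficients.} Let $x\in B_{R/2}$, let $t_0$ lie in a compact subset of the interior of $I$, and let $j$ be large. Solve $\dot y={\bf b}_j(t,y)$ with $y(t_0)=x$ on the interval $[t_0-2^{-3j\sigma/2},t_0]$. By \eqref{low}, the curve stays in $B_R$. Hence
\[
d(t):=\nu+\bar\nu S_jw(t,y(t))\ge c>0 .
\]
By \eqref{low}, \eqref{block} and the bounds on $\Delta_jZ$, the function $z(t,\xi)=w_j(t,y(t)+\xi)$ satisfies
\[
|z_t+d(t)Lz|\le CE_j\jb{2^j\xi}^{\ell+3}.
\]
Its spectrum lies in an annulus of size $2^j$. The kernel of $e^{-hL}$, smoothly restricted to such an annulus, is bounded by $C2^{jN}\exp(-ch2^{2\sigma j})\jb{2^j\xi}^{-N-\ell-4}$. Duhamel's formula therefore gives
\[
|w_j(t_0,x)|\le C\exp(-c2^{j\sigma/2})+C2^{-2\sigma j}E_j\le C2^{-j(\ell+\alpha_1)} .
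\]
Since this holds throughout $B_{R/2}$, the function $w(t_0)$ is bounded in $C_*^{\ell+\alpha_1}(B_{R/4})$.
\end{proof}

By Section \ref{s.iter} and induction, all the spatial derivatives of $u$ are locally bounded in $\Omega$. They are continuous by interpolation. The functions $F*u$ and $Lu$ are then continuous in $\Omega$ as well, and \eqref{gen} becomes the pointwise equation
\begin{equation}\label{point}
u_t+(F*u)\cdot\nabla u+(\nu+\bar\nu u)\,Lu=0\qquad\text{in }\Omega .
\end{equation}
This proves Theorem \ref{main}(iii) and Theorem \ref{main2}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}(iv).} By tightness and uniform H\"older continuity, $u\to0$ as $|x|\to\infty$, uniformly for $t_1\le t\le t_2$. If $\Phi$ vanishes near $0$, then $\Phi(u)$ and $H(u)$ are supported in a compact subset of $\Omega$ for these times. Multiplying \eqref{point} by $\Phi'(u)$ and using $\nabla\cdot(F*u)=Lu$, we find
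\[
\partial_t\Phi(u)+\nabla\cdot\big(\Phi(u)\,F*u\big)+H(u)\,Lu=0 .
\]
Integration gives the first identity.

For the second, take $0<\ve<1$ and $\Phi_\ve(u)=(u\log(u/\ve)-u+\ve){\bf 1}_{\{u>\ve\}}$, so that $H(u)=(u-\ve)_+$. As $\ve\to0$, the double integrals increase to $\langle u,u\rangle_{\dot H^\sigma}$ by monotone convergence. Moreover,
\[
\Phi_\ve(u)=u\log u-(1+\log\ve)\,u+r_\ve(u),
\]
where $0\le r_\ve(u)\le u+u|\log u|$ and $r_\ve\to0$ pointwise. The linear term cancels by conservation of mass, and dominated convergence ends the proof. \qed

\section{An example and final comments}\label{s.last}

\noindent{\bf Singular solutions for $s>1/2$.} Let $w(t,x')$ be a Barenblatt solution \cite{BIK} of \eqref{fpme} in $\R^{N-1}$, with exponent $s-\frac12$. Its kernel has homogeneity $-(N-1)+2(s-\frac12)=-\lambda$, the same as $K$. When $y$ and $z$ lie in the hyperplane $\{x_N=0\}$, the vector $F(y-z)$ is tangent to it. Hence, for a suitable constant $c>0$,
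\[
u(t)=w(ct,x')\otimes\delta_0(x_N)
\]
satisfies \eqref{weak}. It has finite energy and satisfies \eqref{morrey} with $\ve_0=1$, yet it remains singular for all times. So the theorem of Dahlberg and Kenig does not carry over to all weak solutions of \eqref{fpme}.

\medskip
\noindent{\bf Approximations.} Theorem \ref{main} asks nothing about how a solution was obtained. If a numerical scheme or a particle approximation has a bounded limit of finite mass that satisfies \eqref{weak}, then that limit has all the properties (i)--(iv). No discrete entropy inequality has to be proved.

\medskip
\noindent{\bf What is not proved.} Our $\ve_0$ is small, and we do not know its best value. In particular, we do not know whether \eqref{morrey} can be dropped when $s\le1/2$. Nor do the theorems assert uniqueness. They show that any failure of uniqueness among bounded solutions must take place between solutions that have all the regularity described above at positive times.

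\end{document}
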